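\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Anisotropic equations in $L^1$ without a gap condition]{Distributional solutions of anisotropic equations in $L^1$ without a gap condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the anisotropic $(p_1,\dots,p_n)$-Laplace equation with an integrable right-hand side has a distributional solution for all exponents $p_i>1$. For such data this removes the restriction of Boccardo, Gallou\"et and Marcellini. The result holds for every strictly convex superlinear $C^1$ integrand which is even in each variable. It fails for measure data, and it fails without the symmetry. For integrands with no symmetry we obtain $L\log L$ and $L^q$ estimates for the flux, with constants independent of the integrand.
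\end{abstract}

\maketitle

\section{Introduction}

Nonlinear elliptic equations with an integrable right-hand side are usually solved by approximation, following Boccardo and Gallou\"et \cite{BG} and B\'enilan et al.\ \cite{B6}. For the $p$-Laplacian the fluxes of the approximating solutions are bounded in a Lebesgue space with exponent larger than one, and so the limit solves the equation in the sense of distributions. The situation is different for the anisotropic problem
\begin{equation}\label{model}
-\sum_{i=1}^n\partial_i\big(|\partial_iu|^{p_i-2}\partial_iu\big)=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega ,
\end{equation}
where $p_i>1$. Let $\bar p$ be the harmonic mean of the exponents, suppose that $\bar p<n$, and set
\[
p_*=\frac{(n-1)\bar p}{n-\bar p}.
\]
The estimates of Boccardo, Gallou\"et and Marcellini \cite{BGM} control the powers of $|\partial_iu|$ below $p_i(1-1/p_*)$. This number exceeds $p_i-1$ for every $i$ exactly when
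\begin{equation}\label{gap}
\max_ip_i<p_*,
\end{equation}
and it is within this range that their method produces distributional solutions, for integrable data and for measures. The same threshold governs the construction of fundamental solutions by C\^irstea and V\'etois \cite{CV}. Data with better summability are treated by Di Castro \cite{DC} and by Alberico, di Blasio and Feo \cite{AdBF}, while Brandolini and C\^irstea \cite{BC} reach $L^1$ data in the presence of a regularizing lower order term.

For arbitrary exponents, and indeed for operators with fully anisotropic Orlicz growth, Alberico, Chlebicka, Cianchi and Zatorska-Goldstein \cite{ACCZ} proved that every $f\in L^1$ has a unique approximable solution. When \eqref{gap} fails, however, the available Marcinkiewicz estimates do not make the flux integrable. To our knowledge it has remained open whether this solution satisfies \eqref{model} in the sense of distributions. The examples of Giaquinta \cite{G} and Marcellini \cite{M} show that regularity can be lost when the exponents are far apart, so one might expect some restriction to be needed.

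We show that none is needed. We consider the more general problem
\begin{equation}\label{eq}
-\dv DF(Du)=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega ,
\end{equation}
where $\Omega$ is any bounded open subset of $\R^n$, $n\ge2$. The conditions on the integrand are the following:
\begin{gather}
F\in C^1(\R^n)\text{ is strictly convex and }F\ge F(0)=0,\tag{F1}\\
\lim_{|\xi|\to\infty}F(\xi)/|\xi|=\infty,\tag{F2}\\
F(\xi_1,\dots,\xi_n)=F(|\xi_1|,\dots,|\xi_n|).\tag{F3}
\end{gather}
There is no upper bound on $F$ and no doubling condition. Besides $\sum_i|\xi_i|^{p_i}/p_i$, which gives \eqref{model}, these conditions allow for instance $|\xi|^p+|\xi_n|^q$ and $|\xi|^p+e^{\xi_n^2}-1$, for all $p,q>1$.

If \textup{(F1)} and \textup{(F2)} hold and $f\in L^\infty(\Omega)$, the direct method gives a unique minimizer $u_f$ of
\[
v\mapsto\int_\Omega\big(F(Dv)-fv\big)\,dx,\qquad v\in W^{1,1}_0(\Omega).
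\]
Let $T_kt=\max\{-k,\min\{t,k\}\}$. When $u$ is finite a.e.\ and $T_ku\in W^{1,1}_0(\Omega)$ for all $k>0$, we define $Du$ as in \cite{B6}, by $Du=DT_ku$ on $\{|u|<k\}$.

\begin{definition}\label{def}
Such a function $u$ is an \emph{approximable solution} of \eqref{eq} if there are $f_j\in L^\infty(\Omega)$ with $f_j\to f$ in $L^1(\Omega)$ and $u_{f_j}\to u$ in measure. It is a \emph{distributional solution} if $DF(Du)\in L^1_{\rm loc}(\Omega;\R^n)$ and
\[
\int_\Omega DF(Du)\cdot D\varphi\,dx=\int_\Omega f\varphi\,dx\qquad\text{for all }\varphi\in C^\infty_c(\Omega).
\]
\end{definition}

Every $f\in L^1(\Omega)$ has exactly one approximable solution (Lemma \ref{conv}). Our main theorem is the following.

\begin{theorem}\label{main}
Assume \textup{(F1)--(F3)} and let $f\in L^1(\Omega)$. Then the approximable solution $u$ of \eqref{eq} is a distributional solution, and the map $f\mapsto DF(Du)$ is continuous from $L^1(\Omega)$ to $L^1(\Omega;\R^n)$. For each $i=1,\dots,n$ and each $k\ge0$,
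\begin{equation}\label{slice}
\int_{\{x_i=s\}\cap\{|u|>k\}}|F_{\xi_i}(Du)|\,d\mathcal H^{n-1}\le\int_{\{|u|>k\}}|f|\,dx\qquad\text{for a.e.\ }s\in\R .
\end{equation}
\end{theorem}

In particular \eqref{model} has a distributional solution for all $p_i>1$ and all $f\in L^1(\Omega)$, and
\[
\int_\Omega|\partial_iu|^{p_i-1}\,dx\le\operatorname{diam}(\Omega)\,\|f\|_{L^1(\Omega)} .
\]
The next two results explain why arguments that apply equally to measures, or that use only growth and monotonicity, cannot prove Theorem \ref{main}. First, \eqref{gap} is necessary for measure data.

\begin{theorem}\label{dirac}
Let $F(\xi)=\sum_i|\xi_i|^{p_i}/p_i$ with $\bar p<n$ and $\max_ip_i\ge p_*$. Let $u$ be finite a.e.\ and suppose that, for some $M$ and all $k>0$,
\begin{equation}\label{class}
T_ku\in W^{1,1}_0(\Omega),\qquad\int_\Omega F(DT_ku)\,dx\le Mk .
\end{equation}
If $DF(Du)\in L^1_{\rm loc}(\Omega;\R^n)$ and $\mu=-\dv DF(Du)$ is a Radon measure, then $\mu$ has no atoms.
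\end{theorem}

Condition \eqref{class} holds for every a.e.\ limit of solutions with data bounded in $L^1$. Thus no fundamental solution can be obtained by approximation outside the range \eqref{gap}. Second, \textup{(F3)} cannot be dropped, even for a small perturbation of the model integrand with exponents $(4,2,\dots,2)$. For these exponents \eqref{gap} fails when $n\ge4$.

\begin{theorem}\label{example}
Let $n\ge4$, $0<\kappa<1/2$ and $P(\xi)=\xi_1^4+\xi_2^2+\dots+\xi_n^2$. There is $F\in C^{1,1}_{\rm loc}(\R^n)$ satisfying \textup{(F1)}, \textup{(F2)} and
\[
F(-\xi)=F(\xi),\qquad|F-\tfrac12P|\le\kappa P,
\]
with the following property. In every nonempty bounded open set $\Omega$ there is a datum $f$, belonging to $L\log^\gamma L(\Omega)$ for all $0\le\gamma<1/3$, whose approximable solution satisfies $DF(Du)\notin L^1_{\rm loc}(\Omega;\R^n)$.
\end{theorem}

We now describe the proofs. In Sections \ref{s31} and \ref{s32} we study the approximating minimizers, and we reduce Theorem \ref{main} to a uniform bound for the flux on the set where the solution is large. This part adapts standard arguments, see \cite{B6,ACCZ}. The main step is in Section \ref{s33}. We compare a minimizer with its mirror image in a coordinate hyperplane, as in the methods of moving planes and of polarization \cite{BS}. The two functions agree on the hyperplane and have opposite normal fluxes there. Testing the equation with the indicator function of the set where the first exceeds the second therefore measures the total absolute flux through the hyperplane. No Sobolev inequality is used, and so no exponent appears. Sections \ref{s34} and \ref{s4} contain the estimates that survive without symmetry. The positive results are proved in Section \ref{s5} and the negative ones in Section \ref{s6}.

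Finally, we state what remains true for an arbitrary convex integrand. For $t>0$ put $f^{**}(t)=t^{-1}\sup_{|E|\le t}\int_E|f|\,dx$. This function is nonincreasing, and it is integrable on $(0,|\Omega|)$ if and only if $f\in L\log L(\Omega)$, see \cite[Chapter 4, Section 6]{BeSh}.

\begin{theorem}\label{general}
Assume only \textup{(F1)} and \textup{(F2)}, and let $u$ be the approximable solution of \eqref{eq}.
\begin{enumerate}
\item[(i)] If $f\in L\log L(\Omega)$, then $u$ is a distributional solution and
\[
\int_\Omega|DF(Du)|\,dx\le16\operatorname{diam}(\Omega)\int_0^{|\Omega|}f^{**}(t)\,dt .
\]
\item[(ii)] Let $\Omega$ be smooth and uniformly convex, in the sense that
\begin{equation}\label{uc}
\Omega=\{\eta>0\}\quad\text{with }\eta\in C^\infty(\R^n),\quad D^2\eta\le-I .
\end{equation}
If $1<q\le2$ and $f\in L^q(\Omega)$, then
\begin{equation}\label{Lq}
\|DF(Du)\|_{L^q(\Omega)}\le C(\Omega,q)\|f\|_{L^q(\Omega)},
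\end{equation}
with a constant that does not depend on $F$.
\end{enumerate}
\end{theorem}

For \eqref{model} with $f\in L^2$, part (ii) gives $|\partial_iu|^{2(p_i-1)}\in L^1(\Omega)$, which is beyond the energy estimate whenever $p_i>2$. For uniformly elliptic operators much more is true, since the flux is then weakly differentiable \cite{CM,GM}. The point of \eqref{Lq} is that it needs no bound on the ellipticity ratio. We do not know the optimal power of the logarithm in (i), nor whether (ii) holds for $q>2$.

\section{Preliminary}

Conditions \textup{(F1)} and \textup{(F2)} are in force throughout, and symmetry is assumed only where stated. We write $d=\operatorname{diam}(\Omega)$, and $C$ denotes a constant that may change from line to line. Functions in $W^{1,1}_0(\Omega)$ are extended by zero to $\R^n$.

By \textup{(F1)} we have $DF(0)=0$. From $F(\xi')\ge F(\xi)+DF(\xi)\cdot(\xi'-\xi)$ we obtain, for every $R>0$,
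\begin{equation}\label{young}
0\le F(\xi)\le DF(\xi)\cdot\xi,\qquad R|DF(\xi)|\le DF(\xi)\cdot\xi+\max_{\overline B_R}F .
\end{equation}
By \textup{(F2)}, for every $R>0$ there is $c_R$ such that
\begin{equation}\label{super}
R|\xi|\le F(\xi)+c_R .
\end{equation}
Integration along lines gives, for $z\in W^{1,1}_0(\Omega)$ and any unit vector $e$,
\begin{equation}\label{poinc}
\int_\Omega|z|\,dx\le d\int_\Omega(\partial_e|z|)_+\,dx\le d\int_\Omega|Dz|\,dx .
\end{equation}
The function $-u_f$ is the minimizer for the integrand $F(-\,\cdot)$ and the datum $-f$. Hence each estimate on $\{u_f>k\}$ has a counterpart on $\{u_f<-k\}$.

\section{The approximation}

\subsection{The approximating problems}\label{s31}

Since $F$ has no upper bound, we use the Euler--Lagrange equation in the form of a variational inequality. The next lemma is known in greater generality, see \cite{DM}.

\begin{lemma}\label{EL}
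Let $f\in L^\infty(\Omega)$, $u=u_f$ and $\sigma=DF(Du)$. If $v\in W^{1,1}_0(\Omega)$ and $F(Dv)\in L^1(\Omega)$, then $\sigma\cdot(Du-Dv)\in L^1(\Omega)$ and
\begin{equation}\label{vi}
\int_\Omega\sigma\cdot(Du-Dv)\,dx\le\int_\Omega f(u-v)\,dx .
\end{equation}
Moreover $\sigma\in L^1(\Omega;\R^n)$, $-\dv\sigma=f$ in distributions, and
\begin{equation}\label{energy}
\int_{\{k<u<l\}}\sigma\cdot Du\,dx\le(l-k)\int_{\{u>k\}}|f|\,dx\qquad\text{for }0\le k<l .
\end{equation}
\end{lemma}

\begin{proof}
As $t\downarrow0$, the functions $g_t=t^{-1}\big(F(Du+t(Dv-Du))-F(Du)\big)$ decrease to $\sigma\cdot(Dv-Du)$. We have $g_1\in L^1(\Omega)$, and $\int g_t\,dx\ge\int f(v-u)\,dx$ by minimality. Monotone convergence gives the first assertion. With $v=0$ we find $\sigma\cdot Du\in L^1$, so $\sigma\in L^1$ by \eqref{young}. Taking $v=t\varphi$ with $\varphi\in C^\infty_c(\Omega)$ and letting $t\to\pm\infty$ gives the equation. Taking $v=u-\min\{(u-k)_+,l-k\}$ gives \eqref{energy}.
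\end{proof}

\subsection{A convergence lemma}\label{s32}

\begin{lemma}\label{conv}
Every $f\in L^1(\Omega)$ has a unique approximable solution $u$. Let $f_j\in L^\infty(\Omega)$ converge to $f$ in $L^1(\Omega)$, and set $u_j=u_{f_j}$, $\sigma_j=DF(Du_j)$. Then $u_j\to u$ and $Du_j\to Du$ in measure, and
\begin{equation}\label{tight}
\lim_{k\to\infty}\sup_j|\{|u_j|\ge k\}|=0 .
\end{equation}
If in addition
\begin{equation}\label{tail}
\lim_{k\to\infty}\sup_j\int_{\{|u_j|>k\}}|\sigma_j|\,dx=0,
\end{equation}
then $\sigma_j\to DF(Du)$ in $L^1(\Omega;\R^n)$ and $u$ is a distributional solution.
\end{lemma}

\begin{proof}
Let $M=\sup_j\|f_j\|_{L^1}$. By \eqref{energy} and \eqref{young},
\begin{equation}\label{en2}
\int_{\{k<|u_j|<l\}}F(Du_j)\,dx\le\int_{\{k<|u_j|<l\}}\sigma_j\cdot Du_j\,dx\le(l-k)M .
\end{equation}
In particular $(DT_ku_j)_j$ is equi-integrable for each $k$. From \eqref{poinc} and \eqref{super} we get
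\[
k\,|\{|u_j|\ge k\}|\le d\int_\Omega|DT_ku_j|\,dx\le\frac dR\big(kM+c_R|\Omega|\big).
\]
As $R$ is arbitrary, \eqref{tight} follows. Chebyshev's inequality then gives $\sup_j|\{|Du_j|>L\}|\to0$ as $L\to\infty$.

Put $z=\frac12T_k(u_j-u_m)$. We compare $u_j$ with $u_j-z$, and $u_m$ with $u_m+z$. Adding the two minimality inequalities, we find
\[
\int_{\{|u_j-u_m|<k\}}\Big[F(Du_j)+F(Du_m)-2F\Big(\frac{Du_j+Du_m}2\Big)\Big]dx\le\frac k2\|f_j-f_m\|_{L^1}.
\]
The bracket is nonnegative. By strict convexity it is at least some $c(\eps,L)>0$ where $|Du_j|,|Du_m|\le L$ and $|Du_j-Du_m|\ge\eps$. Choosing first $k$ and $L$ large, we see that $(Du_j)$ is a Cauchy sequence in measure. Let $G$ be its limit.

Next, for $k>1$, \eqref{poinc} gives
\begin{align*}
\frac1d\int_\Omega|T_1(T_ku_j-T_ku_m)|\,dx\le{}&\int_{\{|u_j|<k,\,|u_m|<k\}}|Du_j-Du_m|\,dx\\
&+2\sup_i\int_{\{k-1<|u_i|<k\}}|Du_i|\,dx .
\end{align*}
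For fixed $k$ the first term tends to zero as $j,m\to\infty$, by Vitali's theorem. By \eqref{super} and \eqref{en2}, the last integral is at most $R^{-1}\big(M+c_R|\{|u_i|>k-1\}|\big)$, so it tends to zero as $k\to\infty$, uniformly in $i$. Together with \eqref{tight}, this shows that $u_j$ converges in measure to a finite function $u$. If $|\{|u|=k\}|=0$, then $DT_ku_j\to G\,1_{\{|u|<k\}}$ in measure, and hence in $L^1$. Therefore $T_ku\in W^{1,1}_0(\Omega)$ for all $k$, and $Du=G$. Interlacing two sequences of data shows that $u$ depends only on $f$.

Finally, for measurable $E\subset\Omega$, \eqref{young} and \eqref{en2} give
\[
\int_E|\sigma_j|\,dx\le\int_{\{|u_j|>k\}}|\sigma_j|\,dx+\frac1R\Big(kM+|E|\max_{\overline B_R}F\Big).
\]
So \eqref{tail} makes $(\sigma_j)$ equi-integrable. Since $\sigma_j\to DF(Du)$ in measure, the convergence holds in $L^1$, and we may pass to the limit in $-\dv\sigma_j=f_j$.
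\end{proof}

\subsection{A reflection inequality}\label{s33}

The following estimate is the core of the paper.

\begin{lemma}\label{refl}
Suppose that $F$ is even in $\xi_1$. Let $f\in L^\infty(\Omega)$, $u=u_f$ and $\sigma=DF(Du)$. For every $k\ge0$ and every nonnegative $\zeta\in C_c(\R)$,
\begin{equation}\label{refl0}
\int_{\{u>k\}}\zeta(x_1)\,|\sigma_1|\,dx\le\|\zeta\|_{L^1(\R)}\int_{\{u>k\}}|f|\,dx .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. The test function.}
Let $\rho\ge0$ be an even smooth function of integral one, supported in $[-\eps,\eps]$, and let $H(t)=\int_{-\infty}^t\rho$. Define
\[
\theta(\alpha,\beta)=\int_{k+\eps}^\infty\rho(\alpha-\tau)H(\tau-\beta)\,d\tau,\qquad
w(\alpha,\beta)=\int_{k+\eps}^\infty\rho(\alpha-\tau)\rho(\beta-\tau)\,d\tau .
\]
Then $0\le\theta\le1$, the function $w$ is bounded, nonnegative and symmetric, and both vanish for $\alpha\le k$. Differentiating and integrating by parts, we find
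\[
\theta_\beta=-w,\qquad\theta_\alpha=w+w_0,\qquad w_0=\rho(\alpha-k-\eps)H(k+\eps-\beta)\ge0 .
\]
As $\eps\to0$,
\begin{equation}\label{thetalim}
\theta(\alpha,\beta)\to1\ \text{ if }\alpha>\max\{\beta,k\},\qquad\theta(\alpha,\beta)\to0\ \text{ if }\alpha<\beta .
\end{equation}

Write $x=(s,y)\in\R\times\R^{n-1}$. Given $m\in\R$, let $\mathcal R(s,y)=(2m-s,y)$ and $\tilde u=u\circ\mathcal R$. The symmetry of $F$ gives $F(D\tilde u)=F(Du)\circ\mathcal R\in L^1(\R^n)$. Set $\varphi=\theta(u,\tilde u)$. Since $\theta(0,\cdot)=0$ and $\theta$ is smooth with bounded gradient, approximation of $u$ by functions in $C^\infty_c(\Omega)$ shows that $\varphi\in W^{1,1}_0(\Omega)$. No symmetry of $\Omega$ is needed here. With $w$ and $w_0$ evaluated at $(u,\tilde u)$,
\[
D\varphi=w\,(Du-D\tilde u)+w_0\,Du .
\]
For small $\lambda>0$ the vector $D(u-\lambda\varphi)$ is thus a convex combination of $Du$, $D\tilde u$ and $0$. Hence $v=u-\lambda\varphi$ is admissible in \eqref{vi}. As $w_0\,\sigma\cdot Du$ is nonnegative and integrable, we obtain
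\begin{equation}\label{refl1}
\int_{\R^n}w(u,\tilde u)\,\sigma\cdot(Du-D\tilde u)\,dx\le\int_\Omega f\varphi\,dx\le\int_{\{u>k\}}|f|\,dx .
\end{equation}

\textbf{Step 2. Use of the symmetry.}
The vectors $D\tilde u$ and $D\tilde u-2(\partial_1\tilde u)e_1$ give the same value to $F$. We apply the convexity inequality at $Du$ to both of them and keep the better result:
\[
\sigma\cdot(Du-D\tilde u)\ge F(Du)-F(D\tilde u)+2(-\sigma_1\partial_1\tilde u)_+ .
\]
Under $\mathcal R$ the function $w(u,\tilde u)$ is even and $F(Du)-F(D\tilde u)$ is odd, so their product has integral zero. Since $-\partial_1\tilde u=(\partial_1u)\circ\mathcal R$, inequality \eqref{refl1} yields
\[
2\int_{\R^n}w\big(u(s,y),u(2m-s,y)\big)\big(\sigma_1(s,y)\,\partial_1u(2m-s,y)\big)_+\,ds\,dy\le\int_{\{u>k\}}|f|\,dx .
\]
We multiply by $\zeta(m)$, integrate in $m$, and substitute $t=2m-s$. This gives
\begin{equation}\label{refl2}
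\int_{\R^n}J_\eps(s,y)\,ds\,dy\le\|\zeta\|_{L^1(\R)}\int_{\{u>k\}}|f|\,dx,
\end{equation}
where
\[
J_\eps(s,y)=\int_\R\zeta\Big(\frac{s+t}2\Big)\,w\big(u(s,y),u(t,y)\big)\big(\sigma_1(s,y)\,\partial_1u(t,y)\big)_+\,dt\ge0 .
\]

\textbf{Step 3. The limit $\eps\to0$.}
For a.e.\ $(s,y)$, the function $g=u(\cdot,y)$ is absolutely continuous and differentiable at $s$, with $g'(s)=\partial_1u(s,y)$. Fix such a point, with $g(s)>k$ and $\sigma_1(s,y)>0$. The function $F_{\xi_1}$ is odd and nondecreasing in $\xi_1$, so $g'(s)>0$. Thus $g(s-\delta)<g(s)<g(s+\delta)$ for all small $\delta>0$. Let $\zeta_\delta$ be the minimum of $\zeta$ on $[s-\delta,s+\delta]$. Then
\begin{align*}
J_\eps(s,y)&\ge\zeta_\delta\,\sigma_1(s,y)\int_{s-\delta}^{s+\delta}w(g(s),g(t))\,g'(t)\,dt\\
&=\zeta_\delta\,\sigma_1(s,y)\big[\theta(g(s),g(s-\delta))-\theta(g(s),g(s+\delta))\big].
\end{align*}
By \eqref{thetalim} the bracket tends to $1$ as $\eps\to0$. If $\sigma_1(s,y)<0$, the same argument applies with $s-\delta$ and $s+\delta$ interchanged. Letting $\delta\to0$, we conclude that
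\[
\liminf_{\eps\to0}J_\eps(s,y)\ge\zeta(s)|\sigma_1(s,y)|\qquad\text{a.e.\ in }\{u>k\}.
\]
Fatou's lemma and \eqref{refl2} give \eqref{refl0}.
\end{proof}

\subsection{An estimate between level sets}\label{s34}

Without symmetry we use the Poincar\'e inequality in a single direction, a familiar device for large exponents (see \cite{DC}). Here the direction is allowed to depend on the level.

\begin{lemma}\label{levels}
Let $f\in L^\infty(\Omega)$, $u=u_f$ and $\sigma=DF(Du)$. For every $k\ge0$,
\[
\int_{\{u>k\}}|\sigma|\,dx\le8d\int_0^{|\{u>k\}|}f^{**}(t)\,dt .
\]
\end{lemma}

\begin{proof}
Let $0\le a<b$, $S=\{a<u<b\}$ and $U=\{u\ge b\}$, and suppose that $|S|\le|U|$. We claim that
\begin{equation}\label{slab}
\int_S|\sigma|\,dx\le4d\int_{\{u>a\}}|f|\,dx .
\end{equation}
Put $R=(b-a)/(2d)$. Let $\xi_0$ maximize $F$ on $\overline B_R$, and write $DF(\xi_0)=\Lambda e$ with $\Lambda>0$ and $|e|=1$. By convexity,
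\[
F(\xi_0)\le R\Lambda,\qquad\Lambda\,(e\cdot\xi)_+\le F(\xi)+R\Lambda\quad\text{for all }\xi .
\]
We apply \eqref{poinc} to $z=\min\{(u-a)_+,b-a\}$ and get
\[
2R\Lambda|U|\le\Lambda\int_S(\partial_eu)_+\,dx\le\int_SF(Du)\,dx+R\Lambda|S| .
\]
Hence $R\Lambda|S|\le\int_SF(Du)\,dx$. Now \eqref{young} gives $R\int_S|\sigma|\,dx\le2\int_S\sigma\cdot Du\,dx$, and \eqref{slab} follows from \eqref{energy}.

We may assume that $m=|\{u>k\}|>0$. For $i\ge0$ put $m_i=2^{-i}m$, and let $k_i$ be the least $l\ge k$ with $|\{u>l\}|\le m_i$. If $k_i<k_{i+1}$, then $|\{u\ge k_{i+1}\}|\ge m_{i+1}$, so \eqref{slab} applies and
\[
\int_{\{k_i<u<k_{i+1}\}}|\sigma|\,dx\le4d\,m_if^{**}(m_i)\le8d\int_{m_{i+1}}^{m_i}f^{**}(t)\,dt .
\]
The set $\{u>\sup_ik_i\}$ is null, and $\sigma=0$ a.e.\ on every level set of $u$. Summing over $i$ completes the proof.
\end{proof}

\section{The higher integrability}\label{s4}

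In this section $\Omega$ satisfies \eqref{uc}, and $\nu$ is its outer unit normal. We call $F$ \emph{regular} if it is smooth and $cI\le D^2F\le c^{-1}I$ for some $c>0$. In that case $u_f\in W^{2,2}_{\rm loc}(\Omega)$ for bounded $f$, and $u_f\in C^\infty(\overline\Omega)$ for $f\in C^\infty(\overline\Omega)$, see \cite{GT}. The estimates below do not depend on $c$.

The first one rests on the divergence identity \eqref{reilly}, which also underlies the second order estimates of \cite{CM,GM}. We discard the second order term, and we extract the flux from the concavity of a weight.

\begin{lemma}\label{L2}
If $F$ is regular and $f\in L^\infty(\Omega)$, then \eqref{Lq} holds for $u=u_f$ and $q=2$.
\end{lemma}

\begin{proof}
The map $f\mapsto DF(Du_f)$ is continuous in $L^2$, so we may assume that $f\in C^\infty(\overline\Omega)$. Let $\sigma=DF(Du)$. We first show that
\begin{equation}\label{bdry}
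\int_{\partial\Omega}(\sigma\cdot\nu)^2\,d\mathcal H^{n-1}\le d\int_\Omega f^2\,dx .
\end{equation}
Let $u_\lambda$ be the minimizer with constant datum $\lambda>0$. Fix $x_0\in\partial\Omega$ with normal $\nu_0$. The function $g(t)=-\nu_0\cdot DF(-t\nu_0)$ is an increasing diffeomorphism of $\R$ with $g(0)=0$. Define $B$ on $[0,d]$ by $B(0)=0$ and $g(B'(t))=\lambda(d-t)$. Then $B((x_0-x)\cdot\nu_0)$ solves the same equation as $u_\lambda$, is nonnegative on the convex set $\overline\Omega$, and vanishes at $x_0$. By comparison, $Du_\lambda(x_0)=-t\nu_0$ with $t\le B'(0)$. Therefore $-\nu\cdot DF(Du_\lambda)\le\lambda d$ on $\partial\Omega$.

Write $\sigma-DF(Du_\lambda)=A\,D(u-u_\lambda)$, where $A$ is smooth, symmetric and positive definite. Let $z\in C^2(\overline\Omega)$ solve $-\dv(ADz)=(f-\lambda)_+$ with zero boundary values. By the maximum principle $z\ge(u-u_\lambda)_+$. All these functions vanish on $\partial\Omega$, so
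\[
-\nu\cdot ADz\ge\big(-\nu\cdot AD(u-u_\lambda)\big)_+\ge(-\sigma\cdot\nu-\lambda d)_+\qquad\text{on }\partial\Omega .
\]
The divergence theorem gives
\[
\int_{\partial\Omega}(-\sigma\cdot\nu-\lambda d)_+\,d\mathcal H^{n-1}\le\int_\Omega(f-\lambda)_+\,dx .
\]
We integrate over $\lambda\in(0,\infty)$ and add the corresponding inequality for $-u$. This proves \eqref{bdry}.

Since $\dv\sigma=-f$, we have
\begin{equation}\label{reilly}
\dv\big((\sigma\cdot D)\sigma+f\sigma\big)=\tr\big((D\sigma)^2\big)-f^2 .
\end{equation}
With $N=D^2F(Du)^{1/2}$ we have $\tr((D\sigma)^2)=|N\,D^2u\,N|^2\ge0$. We multiply \eqref{reilly} by $\eta$ and integrate by parts twice, using that $\eta=0$ and $D\eta=-|D\eta|\nu$ on $\partial\Omega$. We obtain
\[
-\int_\Omega D^2\eta\,\sigma\cdot\sigma\,dx\le\int_\Omega\eta f^2\,dx+\int_{\partial\Omega}|D\eta|(\sigma\cdot\nu)^2\,d\mathcal H^{n-1}-2\int_\Omega f\,\sigma\cdot D\eta\,dx .
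\]
The left-hand side is at least $\int_\Omega|\sigma|^2\,dx$. We conclude by \eqref{bdry} and Young's inequality.
\end{proof}

To lower the exponent we follow the proof of the Marcinkiewicz interpolation theorem. As the problem is nonlinear, the splitting of the datum is replaced by a penalized minimization, in the spirit of partial balayage.

\begin{lemma}\label{Lqreg}
If $F$ is regular and $f\in C^\infty(\overline\Omega)$, then \eqref{Lq} holds for $u=u_f$ and $1<q<2$.
\end{lemma}

\begin{proof}
Given $\lambda>0$, let $v$ minimize $\int_\Omega(F(Dv)+\lambda|v-u|)\,dx$ in $W^{1,2}_0(\Omega)$, and let $E=\{v\ne u\}$. Then $v=u_h$ for a function $h$ with $|h|\le\lambda$ and $h=\lambda\sign(u-v)$ on $E$. Since $v\in W^{2,2}_{\rm loc}(\Omega)$, we have $Dv=Du$ and $h=f$ a.e.\ outside $E$. We test the difference of the two equations with $\eps^{-1}T_\eps(u-v)$ and let $\eps\to0$. By monotonicity of $DF$ this gives $\lambda|E|\le\int_E|f|\,dx$, and hence
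\[
\lambda|E|\le2\int_{\{|f|>\lambda/2\}}|f|\,dx .
\]
Lemma \ref{L2}, applied to $v$, now yields
\[
|\{|DF(Du)|>\lambda\}|\le|E|+\frac C{\lambda^2}\int_\Omega h^2\,dx\le\frac C\lambda\int_{\{|f|>\lambda/2\}}|f|\,dx+\frac C{\lambda^2}\int_{\{|f|\le\lambda\}}f^2\,dx,
\]
with $C=C(\Omega)$. It remains to multiply by $\lambda^{q-1}$ and integrate in $\lambda$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f_j\in L^\infty(\Omega)$ converge to $f$ in $L^1(\Omega)$. We use the notation of Lemma \ref{conv}.

\textbf{Step 1. The uniform estimate.}
By \textup{(F3)}, Lemma \ref{refl} applies to $\pm u_j$ in every coordinate direction. Thus
\begin{equation}\label{unif}
\int_{\{|u_j|>k\}}\zeta(x_i)\,|F_{\xi_i}(Du_j)|\,dx\le\|\zeta\|_{L^1(\R)}\int_{\{|u_j|>k\}}|f_j|\,dx
\end{equation}
for all nonnegative $\zeta\in C_c(\R)$. Letting $\zeta$ approach the indicator function of an interval of length $d$, we get
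\[
\int_{\{|u_j|>k\}}|\sigma_j|\,dx\le nd\int_{\{|u_j|>k\}}|f_j|\,dx .
\]
The sequence $(f_j)$ is equi-integrable, so \eqref{tight} implies \eqref{tail}.

\textbf{Step 2. The limit.}
By Lemma \ref{conv}, $u$ is a distributional solution and $\sigma_j\to DF(Du)$ in $L^1$. This holds for every sequence of bounded data converging to $f$ in $L^1$, so a diagonal argument gives the continuity of $f\mapsto DF(Du)$. If $|\{|u|=k\}|=0$, we can let $j\to\infty$ in \eqref{unif}. The resulting inequality extends to every $k\ge0$ by approximating $k$ from above. Since $\zeta$ is arbitrary, \eqref{slice} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For (i) take $f_j=T_jf$, so that $f_j^{**}\le f^{**}$. Lemma \ref{levels}, applied to $\pm u_j$, gives
\[
\int_{\{|u_j|>k\}}|\sigma_j|\,dx\le16d\int_0^{|\{|u_j|>k\}|}f^{**}(t)\,dt .
\]
By \eqref{tight} this implies \eqref{tail}, and the choice $k=0$ gives the stated bound.

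For (ii), Lemma \ref{conv} and Fatou's lemma allow us to assume that $f\in C^\infty(\overline\Omega)$, so that $u=u_f$. Choose regular integrands $F_j\ge F_j(0)=0$ with $F_j\to F$ and $DF_j\to DF$ locally uniformly. For instance, mollify the Moreau envelopes of $F$, add $|\xi|^2/j$, and subtract the tangent plane at the origin. Let $v_j$ be the minimizer for $F_j$ and $f$, and let $\tau_j=DF_j(Dv_j)$. By Lemmas \ref{L2} and \ref{Lqreg}, a subsequence of $(\tau_j)$ converges weakly in $L^2$ to a field $\tau$ with
\[
-\dv\tau=f,\qquad\|\tau\|_{L^q}\le C(\Omega,q)\|f\|_{L^q}.
\]
We must show that $\tau=DF(Du)$.

By \textup{(F2)} and convexity, for every $R$ there is $L$ such that $F_j(\xi)\ge R|\xi|$ for $|\xi|\ge L$ and all large $j$. Also $\int F_j(Dv_j)\,dx\le\int fv_j\,dx\le C\int|Dv_j|\,dx$. It follows that the energies are bounded and that $(Dv_j)$ is equi-integrable. So we may assume that $v_j\rightharpoonup v$ in $W^{1,1}_0(\Omega)$. For every bounded measurable field $\Xi$, convexity and the equation for $v_j$ give
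\[
\int_\Omega\big(F_j(\Xi)+DF_j(\Xi)\cdot(Dv_j-\Xi)\big)dx\le\int_\Omega F_j(Dv_j)\,dx\le\int_\Omega\big(F_j(\Xi)-\tau_j\cdot\Xi+fv_j\big)dx .
\]
In the first inequality take $\Xi=Dv\,1_{\{|Dv|\le L\}}$, and let $j\to\infty$ and then $L\to\infty$. This shows that $\liminf_j\int F_j(Dv_j)\,dx\ge\int F(Dv)\,dx$. In the second inequality let $j\to\infty$ and take the supremum over $\Xi$. Denoting by $F^*$ the convex conjugate of $F$, we obtain
\begin{equation}\label{dual}
\int_\Omega F^*(\tau)\,dx\le\int_\Omega\big(fv-F(Dv)\big)dx\le\int_\Omega\big(fu-F(Du)\big)dx .
\end{equation}
We may assume that $0\in\Omega$. Mollifying $t\,u(x/t)$ with $t\uparrow1$ and using Jensen's inequality, we find $\varphi_m\in C^\infty_c(\Omega)$ with $\varphi_m\to u$ in $W^{1,1}$ and $\int F(D\varphi_m)\,dx\le\int F(Du)\,dx$. The functions $F^*(\tau)+F(D\varphi_m)-\tau\cdot D\varphi_m$ are nonnegative, and $\int\tau\cdot D\varphi_m\,dx=\int f\varphi_m\,dx$. By Fatou's lemma and \eqref{dual},
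\[
\int_\Omega\big(F^*(\tau)+F(Du)-\tau\cdot Du\big)dx\le0 .
\]
Thus equality holds a.e.\ in Fenchel's inequality, which means that $\tau=DF(Du)$.
\end{proof}

\section{Proof of Theorems \ref{dirac} and \ref{example}}\label{s6}

\begin{proof}[Proof of Theorem \ref{dirac}]
Let $\sigma=DF(Du)$. After a translation it suffices to assume that $0\in\Omega$ and to show that $\mu(\{0\})=0$. Troisi's inequality \cite{T} states that
\[
\|v\|_{L^{n\bar p/(n-\bar p)}}\le C\prod_{i=1}^n\|\partial_iv\|_{L^{p_i}}^{1/n}
\]
for compactly supported Sobolev functions $v$. With $v=T_ku$ and \eqref{class}, it gives $|\{|u|\ge k\}|\le Ck^{1-p_*}$.

Let $I=\{i:p_i<p_*\}$. This set is nonempty because $\bar p<p_*$, and its complement is nonempty by assumption. For $i\in I$ we apply H\"older's inequality on the sets $\{2^mk\le|u|<2^{m+1}k\}$ and sum over $m\ge0$. This gives
\begin{equation}\label{dir1}
\int_{\{|u|\ge k\}}|\sigma_i|\,dx\le Ck^{1-p_*/p_i}.
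\end{equation}
For $k\ge1$ put $r_i=k^{1-p_*/p_i}$. Then $\prod_ir_i=k^{1-p_*}$, and $r_i\ge1$ for $i\notin I$. Let $Q$ be the box centered at the origin with half-sides $\ell_i=r_i$ for $i\in I$ and $\ell_i=\eps<1$ for $i\notin I$. For small $\eps$ and large $k$ it lies in a fixed compact subset of $\Omega$, and $|Q|\le C\eps k^{1-p_*}$. For $i\in I$ and $L\ge1$, we split $Q$ according to whether $|u|\ge Lk$. From \eqref{dir1}, \eqref{class} and H\"older's inequality we get
\[
\frac1{r_i}\int_Q|\sigma_i|\,dx\le CL^{1-p_*/p_i}+CL^{1-1/p_i}\eps^{1/p_i}.
\]
For $i\notin I$ we have $\int_Q|\sigma_i|\,dx\to0$ as $k\to\infty$, because $\sigma\in L^1_{\rm loc}$. Testing the equation with a cutoff function for $Q$ that equals $1$ at the origin, we obtain
\[
|\mu(\{0\})|\le|\mu|(Q\setminus\{0\})+C\sum_{i=1}^n\frac1{\ell_i}\int_Q|\sigma_i|\,dx .
\]
The right-hand side vanishes if we let $k\to\infty$, then $\eps\to0$, and then $L\to\infty$.
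\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Write $x=(s,y,x'')$ and $\xi=(\xi_1,\xi',\xi'')$ in $\R\times\R^3\times\R^{n-4}$. The last group of variables is absent if $n=4$.

\textbf{Step 1. The integrand.}
Let $\varrho=(\xi_1^4+|\xi'|^2)^{1/4}$ and, for $a,b>0$,
\[
G(\xi_1,\xi')=\tfrac12\varrho^4+a\,\xi_1^2\varrho^2+b\,\xi_1\xi_2\,\varrho,\qquad F(\xi)=G(\xi_1,\xi')+\tfrac12|\xi''|^2 .
\]
The function $G$ is even and smooth away from the origin, and
\begin{equation}\label{hom}
G(\lambda\xi_1,\lambda^2\xi')=\lambda^4G(\xi_1,\xi')\qquad(\lambda>0).
\end{equation}
Consequently $G\in C^1(\R^4)$ and, away from the origin,
\begin{equation}\label{hess}
|G_{\xi_1\xi_1}|\le C\varrho^2,\qquad|G_{\xi_1\xi'}|\le C\varrho,\qquad|G_{\xi'\xi'}|\le C .
\end{equation}
So $DF$ is locally Lipschitz. On the compact set $\{\varrho=1,\ |v|=1\}$, the Hessian form of $\frac12\varrho^4$ is $6\xi_1^2v_1^2+|v'|^2$. It vanishes only where $\xi_1=0$ and $v'=0$, and there the Hessian form of $\xi_1^2\varrho^2$ equals $2$. Hence $D^2G$ is positive definite on $\{\varrho=1\}$ if we choose first $a$ and then $b$ small. By \eqref{hom} it is positive definite away from the origin, and so $F$ is strictly convex. If also $a+b\le\kappa$, then $|F-\frac12P|\le\kappa P$, and \textup{(F1)} and \textup{(F2)} hold.

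Near any point with $\xi_1=0$ and $\xi'\ne0$ we have
\begin{equation}\label{taylor}
G=\tfrac12|\xi'|^2+b\,\xi_1\,g(\xi')+\xi_1^2\,G_0(\xi_1,\xi'),\qquad g(\xi')=\xi_2|\xi'|^{1/2},
\end{equation}
with $G_0$ smooth.

\textbf{Step 2. A singular function.}
For $0<r=|y|<1$ put
\[
\hat y=y/r,\qquad\omega=x_2/r,\qquad\delta=\big(\log(1/r)\big)^{-1/3}.
\]
Fix a nonnegative function $\zeta=\zeta(s,x'')\in C^\infty_c$ with $\zeta(0)=1$, and define
\[
U=\frac{\delta^2\zeta^2}r\big(1+c\,\delta\,\zeta_s\,\omega\big),\qquad c=-\frac{7b}2 .
\]
We write $\mathcal O_m$ for any function of the form $\delta^m\Psi(s,x'',\hat y,\delta)$, where $\Psi$ is smooth for $\delta$ in some interval $[0,\delta_0]$. Since $r\partial_r\delta=\delta^4/3$, this class is preserved by $\partial_s$ and by $rD_y$. With $\lambda=\delta\zeta/r$ we have $\partial_sU=\lambda z_1$ and $D_yU=\lambda^2z'$, where
\[
z_1=2\delta\zeta_s+\mathcal O_2,\qquad z'=-\hat y+c\,\delta\zeta_s\,r^2D_y(\omega/r)+\mathcal O_3 .
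\]
Let $\mathbf e=(1,0,0)\in\R^3$. Then $g(-\hat y)=-\omega$ and $Dg(-\hat y)=\mathbf e+\frac12\omega\hat y$. By \eqref{hom} and \eqref{taylor}, the field $\sigma=DF(DU)$ satisfies, for small $r$,
\begin{align}
\sigma_1&=\lambda^3G_{\xi_1}(z_1,z')=\frac{\delta^3\zeta^3}{r^3}\big(-b\,\omega+\mathcal O_1\big),\label{s1}\\
\sigma'&=\lambda^2G_{\xi'}(z_1,z')=\frac{\delta^2\zeta^2}{r^2}\Big(-\hat y+\delta\zeta_s\big[c\,r^2D_y(\omega/r)+b\,(2\mathbf e+\omega\hat y)\big]+\mathcal O_2\Big).\notag
\end{align}
These formulas also hold where $\zeta=0$, since both sides vanish there. In $\R^3\setminus\{0\}$ we have
\[
\dv_y\frac{\hat y}{r^2}=\dv_y\frac{\omega\hat y}{r^2}=0,\qquad\Delta_y\frac\omega r=\dv_y\frac{\mathbf e}{r^2}=-\frac{2\omega}{r^3}.
\]
Therefore
\[
r^3\big(\partial_s\sigma_1+\dv_y\sigma'\big)=-(3b+2c+4b)\,\delta^3\zeta^2\zeta_s\,\omega+\mathcal O_4=\mathcal O_4 .
\]
Also $|\Delta_{x''}U|\le C/r$. Thus, for small $r$,
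\begin{equation}\label{datum}
|\dv\sigma|\le Cr^{-3}\big(\log(1/r)\big)^{-4/3}.
\end{equation}
Near $r=0$ the right-hand side belongs to $L\log^\gamma L$ for $0\le\gamma<1/3$. On the other hand, by \eqref{s1}, $|\sigma_1|$ is at least a positive multiple of $r^{-3}(\log(1/r))^{-1}$ where $\zeta\ge\frac12$, $\omega\ge\frac12$ and $r$ is small. Hence $\sigma_1$ is not integrable in any neighborhood of the origin.

\textbf{Step 3. Identification with the approximable solution.}
We may assume that $0\in\Omega$. Let $\chi$ be smooth, with $\chi(r)=1$ for $r\le r_0$ and $\chi(r)=0$ for $r\ge2r_0$. If $r_0$ and the support of $\zeta$ are small, then $u=\chi(r)U$ has compact support in $\Omega$. Define $f=-\dv DF(Du)$ a.e.\ in $\{r>0\}$. This function is bounded away from $\{r=0\}$, so \eqref{datum} shows that $f\in L\log^\gamma L(\Omega)$ for $0\le\gamma<1/3$.

Let $u_j=(1-\chi(jr))u\in C^\infty_c(\Omega)$ and $f_j=-\dv DF(Du_j)$. Then $f_j\in L^\infty(\Omega)$, and $u_j=u_{f_j}$ by convexity. We have $f_j=f$ for $r>2r_0/j$ and $f_j=0$ for $r<r_0/j$. In the remaining shell, a derivative of $u_j$ of order at most two, with $m$ differentiations in $y$, is bounded by $C\delta^2r^{-1-m}$. In particular $\varrho\le C/r$ at $Du_j$, and \eqref{hess} gives $|f_j|\le C\delta^2r^{-3}$ there. So the integral of $|f_j|$ over the shell is at most $C(\log j)^{-2/3}$. It follows that $f_j\to f$ in $L^1(\Omega)$. Since $u_j\to u$ a.e., $u$ is the approximable solution with datum $f$. By Step 2 its flux is not locally integrable.
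\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCZ} \textsc{A. Alberico, I. Chlebicka, A. Cianchi, A. Zatorska-Goldstein,} \emph{Fully anisotropic elliptic problems with minimally integrable data}, Calc. Var. Partial Differential Equations \textbf{58} (2019), 186.

\bibitem{AdBF} \textsc{A. Alberico, G. di Blasio, F. Feo,} \emph{A priori estimates for solutions to anisotropic elliptic problems via symmetrization}, Math. Nachr. \textbf{290} (2017), 986--1003.

\bibitem{B6} \textsc{P. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre, J. L. V\'azquez,} \emph{An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{22} (1995), 241--273.

\bibitem{BeSh} \textsc{C. Bennett, R. Sharpley,} \emph{Interpolation of Operators}, Academic Press (1988).

\bibitem{BG} \textsc{L. Boccardo, T. Gallou\"et,} \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. \textbf{87} (1989), 149--169.

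\bibitem{BGM} \textsc{L. Boccardo, T. Gallou\"et, P. Marcellini,} \emph{Anisotropic equations in $L^1$}, Differential Integral Equations \textbf{9} (1996), 209--212.

\bibitem{BC} \textsc{B. Brandolini, F. C. C\^irstea,} \emph{Anisotropic elliptic equations with gradient-dependent lower order terms and $L^1$ data}, arXiv:2001.02754.

\bibitem{BS} \textsc{F. Brock, A. Yu. Solynin,} \emph{An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1759--1796.

\bibitem{CM} \textsc{A. Cianchi, V. G. Maz'ya,} \emph{Second-order two-sided estimates in nonlinear elliptic problems}, Arch. Ration. Mech. Anal. \textbf{229} (2018), 569--599.

\bibitem{CV} \textsc{F. C. C\^irstea, J. V\'etois,} \emph{Fundamental solutions for anisotropic elliptic equations: existence and a priori estimates}, Comm. Partial Differential Equations \textbf{40} (2015), 727--765.

\bibitem{DM} \textsc{M. Degiovanni, M. Marzocchi,} \emph{On the Euler--Lagrange equation for functionals of the calculus of variations without upper growth conditions}, SIAM J. Control Optim. \textbf{48} (2009), 2857--2870.

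\bibitem{DC} \textsc{A. Di Castro,} \emph{Existence and regularity results for anisotropic elliptic problems}, Adv. Nonlinear Stud. \textbf{9} (2009), 367--393.

\bibitem{G} \textsc{M. Giaquinta,} \emph{Growth conditions and regularity, a counterexample}, Manuscripta Math. \textbf{59} (1987), 245--248.

\bibitem{GT} \textsc{D. Gilbarg, N. S. Trudinger,} \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer (1983).

\bibitem{GM} \textsc{U. Guarnotta, S. Mosconi,} \emph{A general notion of uniform ellipticity and the regularity of the stress field for elliptic equations in divergence form}, Anal. PDE \textbf{16} (2023), 1955--1988.

\bibitem{M} \textsc{P. Marcellini,} \emph{Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions}, J. Differential Equations \textbf{90} (1991), 1--30.

\bibitem{T} \textsc{M. Troisi,} \emph{Teoremi di inclusione per spazi di Sobolev non isotropi}, Ricerche Mat. \textbf{18} (1969), 3--24.

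\end{thebibliography}
\end{document}
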